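\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Tb}{\overline{T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Neutral classes over $p$-adic function fields]{Neutral classes in
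nonabelian cohomology over function fields of $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a $p$-adic curve and let $G$ be a simply
connected almost simple $F$-group of inner type whose Weyl group has order
prime to $p$. We show that the neutrality of a class in $H^{2}(F,G)$ can be
tested over the completions of $F$ if, and only if, $G$ is not of type
$D_{4}$. For several types, including $E_{6}$ and $E_{7}$, every class is
neutral. As an application, we obtain homogeneous spaces of $\SL_{N}$ over
$F$, with simply connected stabilizers, which violate the Hasse principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple simply connected group over a field $K$ and let
$H^{2}(K,G)$ be Giraud's second cohomology set. J.-C.~Douai \cite{Do} proved
that all its classes are neutral when $K$ is a nonarchimedean local field or
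a global field. This fact underlies M.~Borovoi's Hasse principle for $H^{2}$
over number fields \cite{Bor}. In \cite{GA}, C.~Gonz\'alez-Avil\'es explained
its role over an arbitrary base. If $H$ is reductive and $\widetilde H$ is
the simply connected cover of its derived group, he constructed a map
$\delta_{1}\colon H^{1}_{\ab}(K,H)\to H^{2}(K,\widetilde H)$ such that a
class $y$ lies in the image of the abelianization map $\ab^{1}$ exactly when
$\delta_{1}(y)$ is neutral. He called $K$ {\it of Douai type} if Douai's
theorem holds over $K$. The two-dimensional geometric fields of \cite{CTGP}
are further examples. Over any other field, one is left with the problem of
deciding which classes are neutral.

In this paper we treat this problem over the function field $F$ of a curve
over a finite extension of $\QQ_{p}$. Such a field is not of Douai type,
since the index of a Brauer class may exceed its period \cite{Sa}.
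Local-global principles over $F$ have been much studied for torsors and for
projective homogeneous spaces; see \cite{HHK1,CTPS,PPS,GP}. Our main result
is the following. We write $F_{v}$ for the completion of $F$ at a discrete
valuation $v$ of rank one.

\begin{theorem}\label{main}
Let $G$ be an absolutely almost simple, simply connected $F$-group of inner
type. Assume that $p$ does not divide the order of the Weyl group of $G$.
\begin{enumerate}
\item[(i)] If $G$ is not of type $D_{4}$, then a class in $H^{2}(F,G)$ is
neutral if, and only if, it is neutral over $F_{v}$ for every $v$.
\item[(ii)] If $G$ is of type $B_{n}$ $(n\geq 2)$, $C_{2m}$ $(m\geq 1)$,
$D_{2m}$ $(m\geq 3)$, $E_{6}$, $E_{7}$, $E_{8}$, $F_{4}$ or $G_{2}$, then
every class in $H^{2}(F,G)$ is neutral.
\item[(iii)] If $G$ is of type $D_{4}$, then every class in $H^{2}(F_{v},G)$
is neutral for every $v$, but $H^{2}(F,G)$ contains a class which is not
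neutral.
\end{enumerate}
\end{theorem}

Thus Douai's theorem survives for the types listed in (ii), although period
and index differ over $F$. Part (iii) has the following consequence.

\begin{corollary}\label{cor}
If $p\geq 5$, there exists a homogeneous space of some $\SL_{N}$ over $F$,
with geometric stabilizer $\Spin_{8}$, which has a point over every $F_{v}$
but no point over $F$.
\end{corollary}

Some cases of the theorem are not new. Types $E_{8}$, $F_{4}$ and $G_{2}$
are trivial. In types $A$, $B$ and $C$, neutrality is a condition on the
index of one Brauer class, so the theorem amounts to Saltman's bound
\cite{Sa} and the local-global principle for the index \cite{RS,PPS}. The
new cases are $D_{n}$, $E_{6}$ and $E_{7}$. Patching for gerbes was studied
earlier by B.~Haase \cite{Ha}, who derived local-global principles from
factorization hypotheses. The difficulty here is that a gerbe which is
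neutral over two patches need not have objects over them which agree on the
overlap. We show that such objects can always be made to agree, except in
type $D_{4}$. Our arguments do not cover groups of outer type or primes
dividing the order of the Weyl group.

The paper is organized as follows. Section 2 collects facts on tori and
buildings. In Section 3 we introduce elementary twists and show that, outside
type $D_{4}$, they connect any two objects of a gerbe over a two-dimensional
local field. In Section 4 we prove (i) and (ii) by patching. The
counterexample is constructed in Section 5, and Section 6 contains the
applications.

\section{Preliminaries}

Inner forms of a group define the same lien. We may therefore assume, in
Sections 2--5, that $G$ is {\it split}, almost simple and simply connected.
Let $Z$ be its center, $W$ its Weyl group, $Q^{\vee}\subset P^{\vee}$ its
coroot and coweight lattices, and $\Omega=P^{\vee}/Q^{\vee}$. Let $I$ be the
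set of nodes of the affine Dynkin diagram, on which $\Omega$ acts. We assume
throughout that $p\nmid |W|$. All fields other than residue fields have
characteristic $0$.

For a field $E$, let $d\colon H^{1}(E,G^{\ad})\to H^{2}(E,Z)$ be the
coboundary map.

\begin{definition}
A {\it realization} of $t\in H^{2}(E,Z)$ is a class $\xi\in H^{1}(E,G^{\ad})$
such that $d(\xi)=t$.
\end{definition}

Every class in $H^{2}(E,G)$ has the form $t\cdot\varepsilon_{G}$ for a unique
$t\in H^{2}(E,Z)$, where $\varepsilon_{G}$ is the unit class. It is neutral
if, and only if, $t$ has a realization; see \cite{GA}, Corollary 3.8. We
write $G_{\xi}$ for the twist of $G$ by $\xi$. A class
$\eta\in H^{1}(E,G_{\xi})$ defines another realization $\eta*\xi$ of
$d(\xi)$, and every realization arises in this way.

We will use two theorems on maximal tori.
\begin{enumerate}
\item[(T1)] Every class in $H^{1}(E,G)$ or $H^{1}(E,G^{\ad})$ comes from a
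maximal $E$-torus. See \cite{St}, Theorem 11.1.
\item[(T2)] Let $M$ be a quasi-split reductive group over any field and let
$T_{0}$ be a maximal torus of a Borel subgroup. Then every twist of $T_{0}$
by a cocycle with values in the Weyl group occurs as a maximal torus of $M$.
See \cite{Gi3,Ra}.
\end{enumerate}

Now let $K$ be a complete discretely valued field with ring of integers $O$,
uniformizer $\pi$ and residue field $\kappa$ of characteristic $0$ or $p$.
Set $\Gamma=\Gal(K^{\nr}/K)$. Since $Z=\Omega\otimes\mu_{|\Omega|}$, every
$t\in H^{2}(K,Z)$ can be written uniquely as
\begin{equation}\label{res}
t=t_{0}+\chi\cup(\pi),\qquad t_{0}\in H^{2}(\kappa,Z),\quad
\chi\in H^{1}(\kappa,\Omega).
\end{equation}
We call $\chi$ the {\it residue} of $t$.

If $T$ is a maximal torus of $G$ or $G^{\ad}$ over $K^{\nr}$, then
$H^{1}(K^{\nr},T)$ is killed by $|W|$. It is therefore zero, because
$\mathrm{cd}_{\ell}(K^{\nr})\leq 1$ for $\ell\neq p$. By (T1), all torsors
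under $G$ and $G^{\ad}$ are trivial over $K^{\nr}$. Hence a class
$\xi\in H^{1}(K,G^{\ad})$ defines a twisted action of $\Gamma$ on the
Bruhat--Tits building of $G$ over $K^{\nr}$. The {\it type} of a facet is the
subset of $I$ formed by the types of its vertices. For the following facts,
see \cite{BT2}, \S5, \cite{BT3}, \S3, and \cite{Pr}.

\begin{enumerate}
\item[(B1)] The group $G^{\ad}(K^{\nr})$ acts on $I$ through its quotient
$H^{1}(K^{\nr},Z)=\Omega$. Thus $\Gamma$ acts on $I$ through the residue of
$d(\xi)$, up to sign. Since $\Gamma$ has a fixed point, it stabilizes a facet
whose vertices it permutes transitively. We call such a facet {\it minimal}.
\item[(B2)] Let $\mathfrak f$ be a $\Gamma$-stable facet of type $J$. Its
stabilizer in $G(K^{\nr})$ is $\mathcal G(O^{\nr})$ for a smooth $O$-model
$\mathcal G$ of $G_{\xi}$ with connected fibers. The reductive quotient $\Mb$
of the special fiber has Dynkin diagram $I\setminus J$, and
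$H^{1}(\Gamma,\mathcal G(O^{\nr}))=H^{1}(\kappa,\Mb)$. Every maximal
$\kappa$-torus of $\Mb$ lifts to a torus $T\subset\mathcal G$ whose apartment
contains $\mathfrak f$. The roots of $\Mb$ define a reductive $K$-subgroup
$M\supset T_{K}$ of $G_{\xi}$ with good reduction $\Mb$.
\item[(B3)] If $\mathfrak f$ is a face of a $\Gamma$-stable alcove, then
$\Mb$ is quasi-split. If $\Mb$ is anisotropic, then so is $G_{\xi}$.
\end{enumerate}

\begin{lemma}\label{move}
Let $T$ be a maximal torus of $G_{\xi}$ which splits over $K^{\nr}$. Let $z$
be a point of its apartment such that $c_{\sigma}=\sigma z-z$ lies in
$P^{\vee}$ for all $\sigma\in\Gamma$, and let $\bar c\in H^{1}(\kappa,\Omega)$
be the reduction of the cocycle $c$. Then twisting $\xi$ by
$\pm\, c\cup\pi\in H^{1}(K,T/Z)$, for a suitable sign, yields a class $\xi'$
for which $z$ is fixed by $\Gamma$, and $d(\xi')=d(\xi)\pm\bar c\cup(\pi)$.
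\end{lemma}

\begin{proof}
The element $c_{\sigma}(\pi)^{\pm1}$ of $(T/Z)(K^{\nr})$ acts on the
apartment as the translation by $-c_{\sigma}$, which proves the first
assertion. The second one follows by tensoring
$0\to Q^{\vee}\to P^{\vee}\to\Omega\to 0$ with $\mathbb G_{m}$.
\end{proof}

\section{Elementary twists}

Twisting by subgroups isomorphic to $\mu_{n}$ was used by P.~Gille
\cite{Gi2} in his work on Serre's conjecture II. We need the corestrictions
of such twists.

\begin{definition}
Let $T$ be a torus over a field $E$. A class in $H^{1}(E,T)$ is
{\it elementary} if it equals $\Cor_{E'/E}(\lambda_{*}(u))$ for some finite
extension $E'/E$, some homomorphism $\lambda\colon\mu_{n}\to T_{E'}$ and some
$u\in E'^{\times}$, regarded as a class in $H^{1}(E',\mu_{n})$. If $T$ is a
maximal torus of $G_{\xi}$ and $\eta\in H^{1}(E,T)$ is elementary, we call
$\eta*\xi$ an {\it elementary twist} of $\xi$. Two realizations are
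{\it equivalent} if they are joined by a chain of elementary twists.
\end{definition}

This relation is symmetric, since $T$ is also a torus of $G_{\eta*\xi}$ and
$-\eta$ is elementary. Note also that, if $X=X_{*}(T)$, then
\begin{equation}\label{cup}
\Cor_{E'/E}(c\cup u)\ \text{ is elementary for all $c\in H^{1}(E',X)$ and
$u\in E'^{\times}$.}
\end{equation}
Indeed, for some $n$, the class $c$ is the coboundary of an element $\lambda$
of $H^{0}(E',X/n)=\mathrm{Hom}(\mu_{n},T_{E'})$, and then
$c\cup u=\pm\lambda_{*}(u)$.

The proof of the next lemma follows Harder's method of approximating maximal
tori.

\begin{lemma}\label{approx}
Let $E_{1},\dots,E_{r}$ be the completions of a field $E$ at inequivalent
discrete valuations $v_{1},\dots,v_{r}$. Let $\xi$ be a realization of
$t\in H^{2}(E,Z)$ and, for each $i$, let $\xi_{i}$ be a realization over
$E_{i}$ which is equivalent to $\xi_{E_{i}}$. Then $t$ has a realization over
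$E$ which restricts to $\xi_{i}$ for every $i$.
\end{lemma}

\begin{proof}
By induction, we may assume that $\xi_{i}=\xi_{E_{i}}$ for $i>1$ and that
$\xi_{1}$ is the twist of $\xi_{E_{1}}$ by
$\eta_{1}=\Cor_{L/E_{1}}(\lambda_{*}(u))\in H^{1}(E_{1},T)$. Choose a regular
element of $\mathrm{Lie}(T)$ and approximate it by an element of
$\mathrm{Lie}(G_{\xi})$ defined over $E$. The centralizers of the two
elements are conjugate under $G_{\xi}(E_{1})$, so we may assume that $T$ is
defined over $E$.

Let $E'\subset L$ be the field of definition of $\lambda$, which is finite
over $E$, and let $E'_{w}=E'E_{1}$. By the projection formula,
$\eta_{1}=\Cor_{E'_{w}/E_{1}}(\lambda_{*}(N_{L/E'_{w}}u))$. Choose
$u'\in E'^{\times}$ close to $N_{L/E'_{w}}u$ at $w$ and close to $1$ at the
other places above $v_{1},\dots,v_{r}$. Then
$\Cor_{E'/E}(\lambda_{*}(u'))*\xi$ has the required restrictions.
\end{proof}

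For the rest of this section, $K$ is a complete discretely valued field whose
residue field $\kappa$ is a local field of characteristic $p$. We fix
$t\in H^{2}(K,Z)$ and write it as in \eqref{res}. By \cite{GA}, Theorem
5.8(i) and Remark 5.9(a),
\begin{equation}\label{kneser}
\ab^{1}\colon H^{1}(\kappa,H)\longrightarrow H^{1}_{\ab}(\kappa,H)
\ \text{ is bijective for every reductive $\kappa$-group $H$.}
\end{equation}

\begin{lemma}\label{unram}
If $\chi=0$, then any two realizations of $t$ are equivalent.
\end{lemma}

\begin{proof}
Let $\xi$ be a realization and choose $T$ as in (B2). Let $z$ be a vertex of
its apartment of the same type as the vertex fixed by $G(O^{\nr})$. By (B1),
$\Gamma$ preserves types, so that $\sigma z-z\in Q^{\vee}$. By Lemma
\ref{move} and \eqref{cup}, after an elementary twist we may assume that
$\Gamma$ fixes $z$. Then $\xi$ comes from
$H^{1}(\Gamma,G^{\ad}(O^{\nr}))=H^{1}(\kappa,G^{\ad})$. The map $d$ is
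injective on this set by \eqref{kneser}.
\end{proof}

\begin{lemma}\label{prime}
If $\Omega$ has prime order $\ell$, then any two realizations of $t$ are
equivalent.
\end{lemma}

\begin{proof}
We may assume that $\chi\neq 0$. Since $\kappa$ is local, $t_{0}$ is split by
the extension defined by $\chi$. After changing $\pi$, we therefore have
$t=\chi\cup(\pi)$.

We first construct a realization $\xi_{0}$ with a $\Gamma$-stable alcove.
Identify $\Omega$ with the stabilizer of an alcove in $P^{\vee}\rtimes W$ and
map it to $W$ by taking linear parts. By (T2) and Hensel's lemma, $G_{O}$ has
a maximal torus on whose apartment $\Gamma$ acts linearly through $\pm\chi$.
The barycenter $z$ of the alcove satisfies the hypothesis of Lemma
\ref{move}, with $\bar c=\mp\chi$. For the appropriate sign, that lemma
provides $\xi_{0}$.

Let $\xi=\eta*\xi_{0}$ be any realization and let $J$ be the type of a
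minimal facet for $\xi$. The group $G(K^{\nr})$ is transitive on the facets
of type $J$. We may thus assume that this facet is a face $\mathfrak f$ of
the alcove above. Then $\mathfrak f$ is stable under both actions of
$\Gamma$, so $\eta$ is represented by a cocycle in its stabilizer. By (B2)
and (B3), $\eta$ comes from $H^{1}(\kappa,\Mb)$, where $\Mb$ is quasi-split.
The Galois group acts on the based root datum of $\Mb$ through $\chi$. A
generator $\omega$ of $\Omega$ permutes $J$ transitively, and therefore fixes
no nonzero central cocharacter of $\Mb$.

Let $W_{M}$ be the Weyl group of $\Mb$ and let $w\in W_{M}\,\omega$ be a
twisted Coxeter element. It has no fixed vector in the span of the coroots of
$\Mb$ (\cite{Sp}, \S7), hence none in $X=Q^{\vee}$. We claim that $\chi$
lifts to a homomorphism $\rho\colon\Gamma\to W_{M}\rtimes\Omega$ whose image
contains $w$.

If $\chi$ is an unramified character of $\kappa$, take
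$\omega=\chi(\mathrm{Frob})$ and $\rho(\mathrm{Frob})=w$. Otherwise, write
the tame quotient of $\Gamma$ with generators $\tau,\varphi$ and relation
$\varphi\tau\varphi^{-1}=\tau^{q}$, where $\chi(\tau)=\omega$ and
$\chi(\varphi)=1$. Then $q\equiv1 \pmod{\ell}$ and $q$ is prime to the order
of $w$. We must find $n\in W_{M}$ such that $nwn^{-1}=w^{q}$, and we may do
so separately on each $\omega$-orbit of irreducible components. In a Weyl
group, and also in the automorphism group of an irreducible root system,
every element is conjugate to each of its powers of exponent prime to its
order. This settles a component on which $\omega$ acts trivially. It also
settles an orbit of $\ell$ components, where the $W_{M}$-class of $w$ is
determined by the class of one component of $w^{\ell}$. If $\omega$ acts
nontrivially on a single component $\Phi$, we obtain
$n\in\mathrm{Aut}(\Phi)$. Its image in the group of diagram automorphisms
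commutes with $\omega$, and so is a power of $\omega$. Multiplying $n$ by a
power of $w$ proves the claim.

By (T2), $\Mb$ has a maximal torus $\Tb$ with Galois action $\rho$. It is
anisotropic, so its inverse image in the simply connected cover of the
derived group has trivial $H^{2}$. Hence
$H^{1}(\kappa,\Tb)\to H^{1}_{\ab}(\kappa,\Mb)$ is surjective and, by
\eqref{kneser}, $\eta$ comes from $H^{1}(\kappa,\Tb)$.

Let $\Delta=\rho(\Gamma)$, let $C=\langle w\rangle$ and let $\kappa'$ be the
fixed field of $\rho^{-1}(C)$. Since $X^{C}=0$, the Tate--Nakayama
isomorphisms identify $\Cor\colon H^{1}(\kappa',\Tb)\to H^{1}(\kappa,\Tb)$
with the projection of coinvariants $X_{C}\to X_{\Delta}$, which is
surjective. Since $C$ is cyclic, its fundamental class is the cup product of
a generator of $H^{2}(C,\ZZ)$ with some $u\in\kappa'^{\times}$. Thus every
class in $H^{1}(\kappa',\Tb)$ has the form $c\cup u$ with $c\in H^{1}(C,X)$.
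Lifting $\Tb$, $\kappa'$ and $u$, we conclude from \eqref{cup} that $\xi$ is
an elementary twist of $\xi_{0}$.
\end{proof}

\begin{lemma}\label{dn}
If $G$ is of type $D_{n}$ with $n\geq5$, then any two realizations of $t$ are
equivalent.
\end{lemma}

\begin{proof}
The following facts hold for $K$ and its finite extensions. We have
$\mathrm{cd}_{2}(K)=3$. The residue map identifies
$H^{3}(K,\QQ_{2}/\ZZ_{2}(2))$ with $\Br(\kappa)\{2\}=\QQ_{2}/\ZZ_{2}$, so
that corestriction is bijective on these groups. Let
$B=B_{0}+\psi\cup(\pi)$ be a $2$-primary Brauer class. Its index and its
period both equal the larger of the orders of $B_{0}$ and $\psi$. Moreover,
\begin{equation}\label{order}
\text{there exists $u\in K^{\times}$ such that $(u)\cup B$ has the same order
as $B$.}
\end{equation}
Indeed, take a suitable unit if $\psi$ has the order of $B$, and take
$u=-\pi$ otherwise.

By Lemma \ref{unram}, we may assume that $t\neq0$. The Brauer class $A$
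attached to $t$ and to the vector representation is that of a quaternion
algebra, possibly split. For every realization $\xi$ we have
$G_{\xi}=\Spin(h)$, where $h$ is a skew-hermitian form over this algebra. Let
$R$ denote the Rost invariant on $H^{1}(K,G_{\xi})$. It is killed by $4$, and
by $2$ if $A=0$ (\cite{GMS}, Part 2, \S15).

\smallskip
{\it Step 1: if $R(\eta)=0$, then $\eta*\xi=\xi$.} We follow \cite{Be}. Let
$h'$ be the twist of $h$ by $\eta$. If $A=0$, then $h'\perp-h$ corresponds to
a quadratic form in $I^{4}(K)=0$. Suppose that $A\neq0$ and let $Y$ be the
conic of $A$. Over $K(Y)$, the form $h'\perp-h$ corresponds to a quadratic
form $\phi\in I^{4}(K(Y))$. At each closed point of $Y$, $\phi$ is similar to
a form with good reduction, so $e_{4}(\phi)$ is unramified. By \cite{KRS},
Proposition A.1, every unramified class in $H^{4}(K(Y),\QQ_{2}/\ZZ_{2}(3))$
comes from $K$, and hence vanishes. By the Milnor conjectures \cite{OVV},
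$\phi\in I^{5}(K(Y))=0$. A skew-hermitian form which becomes hyperbolic over
$K(Y)$ is hyperbolic \cite{PSS}. Thus $h'\simeq h$ in both cases.

The kernel of $H^{1}(K,\SO(h))\to H^{1}(K,\mathrm O(h))$ is trivial if $A=0$.
Otherwise it has one nontrivial element, whose coboundary in
$H^{2}(K,\mu_{2})$ is $A$ (\cite{BP}, \S2.1), and which therefore does not
lift to $\Spin(h)$. Hence $\eta$ has trivial image in $H^{1}(K,\SO(h))$, and
$\eta*\xi=\xi$.

\smallskip
{\it Step 2: construction of a realization $\xi_{0}$.} Let $C$ be the Brauer
class attached to $t$ and to a half-spin representation. The other half-spin
class is $C+A$, and the diagram automorphism interchanges the two. It thus
suffices to find a form of trivial discriminant whose Clifford class is $C$
modulo $A$. Adding a hyperbolic form does not affect this condition. For an
algebra $B$ of degree $4$ such that $2[B]=A$, the isomorphism $A_{3}=D_{3}$
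(\cite{KMRT}, \S15.D) provides a form $h(B)$ with trivial discriminant and
$\Spin(h(B))=\SL_{1}(B)$.

If $n$ is odd or $A=0$, then $2C=A$. We take $[B]=C$ and
$h=h(B)\perp(\text{hyperbolic})$, and we set $K'=K$.

Suppose now that $n\geq6$ is even and $A\neq0$. Write $A=A_{0}+(a,\pi)$ as in
\eqref{res}. If $A\cup(-1)=0$, then $(a,-1)=0$ over $\kappa$, so the
character defined by $a$ is divisible by $2$. Hence so is $A$, and we set
$K'=K\times K$. If $A\cup(-1)\neq0$, we set $K'=K(\sqrt{-1})$. Then $A_{K'}$
is divisible by $2$, and it is nonzero because $(-1,-1)=0$ over $K$. In both
cases, choose $B'$ of degree $4$ over $K'$ such that $2[B']=A_{K'}$.

The form $h_{1}=\mathrm{Tr}_{K'/K}\,h(B')\perp(\text{hyperbolic})$ of rank
$n$ has trivial discriminant. Let $C_{1}$ be one of its half-spin classes.
The map $R_{K'/K}\SL_{1}(B')\to\Spin(h_{1})$ induces the norm map
$R_{K'/K}\mu_{2}\to\mu_{2}$. Since period and index agree over $K'$, every
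$\beta\in\Br(K')[2]$ is the coboundary of a class in
$H^{1}(K',\SL_{1}(B')/\mu_{2})$. Twisting by such a class replaces $C_{1}$ by
$C_{1}+\Cor\beta$, and replaces $B'$ by an algebra $B$ of period $4$. If
$K'=K\times K$, then $\Cor\beta$ is arbitrary in $\Br(K)[2]$. Otherwise, it
ranges over the kernel of $\cup\,(-1)\colon\Br(K)[2]\to\ZZ/2$, which does not
contain $A$. In either case we can arrange that $C_{1}+\Cor\beta\equiv C$
modulo $A$.

We have thus found a realization $\xi_{0}$ and a homomorphism
$R_{K'/K}\SL_{1}(B)\to G_{\xi_{0}}$ which, on each geometric factor, is the
standard map $\Spin_{6}\to\Spin_{2n}$, of Rost multiplier $1$. The algebra
$B$ has period $4$ if $A\neq0$ and period $2$ if $A=0$.

\smallskip
{\it Step 3: conclusion.} For $u\in K'^{\times}$, the center $\mu_{4}$ of
$\SL_{1}(B)$ defines a class $\eta_{u}\in H^{1}(K,G_{\xi_{0}})$. When
$K'=K\times K$, we take $u$ with second component $1$. Then $\eta_{u}$ comes
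from an elementary class, and $R(\eta_{u})=\pm\Cor_{K'/K}((u)\cup[B])$ by
\cite{GMS}, Part 2, \S\S9 and 11. By \eqref{order}, every value of $R$ has
this form. Given $\eta\in H^{1}(K,G_{\xi_{0}})$, choose $u$ such that
$R(\eta)=R(\eta_{u})$. The class which corresponds to $\eta$ after twisting
by $\eta_{u}$ has Rost invariant $R(\eta)-R(\eta_{u})=0$ (\cite{Gi1}, Lemme
7). By Step 1, $\eta*\xi_{0}=\eta_{u}*\xi_{0}$.
\end{proof}

In type $A$ the map $d$ is injective. Combining this fact with Lemmas
\ref{unram}, \ref{prime} and \ref{dn}, we obtain

\begin{proposition}\label{conn}
If $G$ is not of type $D_{4}$, then any two realizations of a class in
$H^{2}(K,Z)$ are equivalent.\qed
\end{proposition}

\section{The main theorem}

We begin with the completions of $F$. A discrete valuation $v$ of $F$ induces
on the field of constants either the trivial valuation or the $p$-adic one.
Its residue field $\kappa$ is therefore a $p$-adic field, a global field of
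characteristic $p$ or an algebraic extension of $\FF_{p}$. In each case
$\kappa$ is of Douai type and has cohomological dimension at most $2$. See
\cite{GA}, Examples 5.4(i) and (ii); the third case is trivial.

\begin{proposition}\label{local}
Assume that $\Omega$ fixes a node of $I$. Then, for every $v$, every class in
$H^{2}(F_{v},Z)$ has a realization.
\end{proposition}

\begin{proof}
Let $z\in P^{\vee}\otimes\QQ$ be the corresponding vertex of the standard
alcove. Let $M\subset G$ be the split semisimple subgroup of maximal rank
defined by the roots $\alpha$ such that $\alpha(z)\in\ZZ$. Set
$W_{z}=\{w\in W\colon wz-z\in P^{\vee}\}$. The map $w\mapsto wz-z$ induces a
homomorphism $W_{z}\to\Omega$ whose kernel is the Weyl group of $M$. It is
surjective because $\Omega$ fixes $z$. Thus $M/Z$ and $W_{z}$ generate a
smooth subgroup scheme $N$ of $G^{\ad}$ which fits into an exact sequence
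\[
1\longrightarrow M/Z\longrightarrow N\longrightarrow\Omega\longrightarrow1.
\]

Let $t=t_{0}+\chi\cup(\pi)$. Over $\kappa$, consider the stack of $N$-torsors
$\mathcal N$ equipped with two further data: an isomorphism between the
induced $\Omega$-torsor and the one defined by $\pm\chi$, and an equivalence
between the $Z$-gerbe of liftings of $\mathcal N$ to the inverse image of $N$
in $G$ and a fixed gerbe of class $t_{0}$. This stack is a gerbe whose lien
is locally represented by $M$. Its abelianized class lies in
$H^{3}(\kappa,\mu)=0$, where $\mu$ is a form of the fundamental group of $M$.
By \cite{GA}, Corollary 5.7, it is neutral.

Lift an object $\mathcal N$ to the ring of integers of $F_{v}$. We obtain a
realization of $t_{0}$ with good reduction. Choose a maximal torus of the
twist of $M$ by $\mathcal N$ over this ring. Then $\Gamma$ acts linearly on
its apartment through $W_{z}$, and Lemma \ref{move} applies to $z$ with
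$\bar c=\pm\chi$. For the appropriate sign, it yields a realization of $t$.
\end{proof}

The next lemma descends tame data from a branch to a point, in the manner of
\cite{RS} and \cite{GP}.

\begin{lemma}\label{point}
Let $R$ be a complete regular local ring of dimension $2$, with parameters
$x,y$, fraction field $E$ and finite residue field of characteristic $p$. Let
$K$ be the completion of $E$ at $(x)$ and let $t\in H^{2}(E,Z)$ be unramified
away from $xy=0$. If $t_{K}$ has a realization, then so does $t$.
\end{lemma}

\begin{proof}
By (T1), $t_{K}$ is the coboundary of a class in $H^{1}(K,T/Z)$, where $T$ is
the twist of the split torus by a homomorphism $\Gal(\overline K/K)\to W$.
This class is killed by $m=|W|$, so it comes from $H^{1}(K,(T/Z)[m])$.

Let $\Pi$ be the Galois group of the extension of $E$ generated by all $n$-th
roots of $1$, $x$ and $y$, for $p\nmid n$. The map
$\Gal(\overline K/K)\to\Pi$ is surjective and its kernel is a pro-$p$-group.
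Hence both $T$ and the class in $H^{1}(K,(T/Z)[m])$ come from $\Pi$. By (T2),
we obtain $\xi\in H^{1}(E,G^{\ad})$ such that $d(\xi)-t$ is unramified away
from $xy=0$ and vanishes over $K$.

It remains to check that a class $\alpha\in\Br(E)$ of order prime to $p$ with
these two properties is zero. Since $\alpha$ is unramified at $(x)$, its
residue $\psi$ at $(y)$ is an unramified character, by \cite{Ka}, Proposition
1.7. Then $\alpha-\psi\cup(y)\in\Br(R)=0$. Finally, $\psi\cup(y)$ vanishes
over $K$ only if $\psi=0$, because $y$ is a uniformizer of the residue field
of $K$.
\end{proof}

We now recall the patching formalism. Let $\mathcal X$ be a regular
projective model of $F$ and let $\mathcal P$ be a finite set of closed points
which meets every component of the reduced special fiber and contains its
singular points. There are fields $F_{P}$ for $P\in\mathcal P$, $F_{U}$ for
each component $U$ of the complement of $\mathcal P$ in the special fiber,
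and $F_{\wp}\supset F_{P},F_{U}$ for each branch $\wp$ of $U$ at $P$. Here
$F_{P}$ is the fraction field of $\widehat{\mathcal O}_{\mathcal X,P}$ and
$F_{\wp}$ is its completion at $\wp$. The residue field of $F_{\wp}$ is a
local field of characteristic $p$. The following results are due to Harbater,
Hartmann and Krashen.
\begin{enumerate}
\item[(P1)] A family of classes in the sets $H^{1}(F_{P},G^{\ad})$ and
$H^{1}(F_{U},G^{\ad})$ which agree over every $F_{\wp}$ comes from
$H^{1}(F,G^{\ad})$. See \cite{HHK2}, Theorem 3.5.
\item[(P2)] A class in $\Br(F)$ which vanishes over every $F_{P}$ and every
$F_{U}$ is zero. See \cite{HHK1}, Theorem 5.1.
\item[(P3)] If an $F$-variety has a point over the completion of $F$ along a
component of the special fiber, then it has a point over $F_{U}$ for some
dense open subset $U$ of that component. See \cite{HHK2}, Proposition 5.8.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
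Suppose that $G$ is not of type $D_{4}$ and that $t\in H^{2}(F,Z)$ has a
realization over every $F_{v}$. Write $Z=\prod\mu_{n_{i}}$ and let
$t_{i}\in\Br(F)$ be the components of $t$. We may assume that $Z\neq1$.
Choose representations $V_{i}$ of $G$ on which $Z$ acts through $\mu_{n_{i}}$
by scalars, with $\dim V_{i}$ divisible by the index of $t_{i}$. The classes
$t_{i}$ define a torsor under $\prod\mathrm{PGL}(V_{i})$. Its quotient by
$G^{\ad}$ is an $F$-variety which has a point over a field $E$ if, and only
if, $t_{E}$ has a realization.

Choose $\mathcal X$ so that the union of the special fiber and the
ramification locus of $t$ has strict normal crossings. By (P3), we may choose
$\mathcal P$ so that $t$ has a realization $\xi_{U}$ over every $F_{U}$. Let
$P\in\mathcal P$. Then $t$ has a realization over $F_{\wp}$ for each branch
$\wp$ at $P$, and hence a realization $\xi'_{P}$ over $F_{P}$, by Lemma
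\ref{point}. By Proposition \ref{conn}, the restrictions of $\xi'_{P}$ and
$\xi_{U}$ to $F_{\wp}$ are equivalent. By Lemma \ref{approx}, $t$ has a
realization $\xi_{P}$ over $F_{P}$ which agrees with $\xi_{U}$ on every
branch at $P$.

By (P1), the classes $\xi_{P}$ and $\xi_{U}$ come from a class
$\xi\in H^{1}(F,G^{\ad})$. By (P2), $d(\xi)=t$. This proves (i).

For each type listed in (ii), $\Omega$ fixes a node of $I$. In Bourbaki's
numbering, one may take node $2$ for $B_{n}$ and $E_{7}$, node $m$ for
$C_{2m}$ and $D_{2m}$, and node $4$ for $E_{6}$; in the remaining cases
$\Omega$ is trivial. Thus (ii) follows from (i) and Proposition \ref{local}.
\end{proof}

\section{Groups of type $D_{4}$}

Let $G=\Spin_{8}$, so that $p\geq5$. The set $I$ consists of a central node
and four end nodes, and $\Omega\simeq(\ZZ/2)^{2}$ permutes the latter simply
transitively. The first assertion of Theorem \ref{main}(iii) is therefore a
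case of Proposition \ref{local}.

A class $t\in H^{2}(E,Z)$ is a triple $(A_{1},A_{2},A_{3})$ of elements of
$\Br(E)[2]$ with sum zero. If $\xi$ is a realization, the $A_{i}$ are the
classes of the Tits algebras of the three $8$-dimensional representations of
$G_{\xi}$. If $t=0$, then $G_{\xi}$ is the spin group of an $8$-dimensional
form in $I^{3}(E)$, and hence of a $3$-fold Pfister form. In particular, it
is either split or anisotropic.

Choose a closed point of a regular model of $F$, with parameters $a,b$ and
residue field $\FF$. Let $u$ be a unit at this point whose image in $\FF$ is
not a square. Set $x=b/a$ and $y=a^{2}/b$. After two blow-ups, $x$ and $y$
are parameters at the point $P$ where the two exceptional curves meet. The
completion $F_{y}$ of $F$ along $y=0$ has residue field $\FF(x)$, and the
completion $F_{x}$ along $x=0$ has residue field $\FF(y)$. Let
$K_{y}\supset F_{y}$ and $K_{x}\supset F_{x}$ be the corresponding
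completions of $F_{P}$. Set $f=u+(1-u)x$ and
\begin{equation}\label{ex}
A_{1}=\big(y(1-y),f\big),\qquad
A_{2}=(x,y)+\big((1-x)(1-4y),u\big),\qquad A_{3}=A_{1}+A_{2}.
\end{equation}
Let $t\in H^{2}(F,Z)$ be the class defined by \eqref{ex}. Over $F_{P}$ we
have
\begin{equation}\label{node}
A_{1}=(y,u),\qquad A_{2}=(y,x),\qquad A_{3}=(y,ux).
\end{equation}
These three classes are nonzero over $K_{x}$, and they vanish over
$F_{P}(\sqrt y)$.

\begin{lemma}\label{central}
Let $\xi$ be a realization of $t$ over $F_{x}$ or $F_{y}$. Then every minimal
facet for $\xi$ is a vertex of central type.
\end{lemma}

\begin{proof}
Let $L$ be the unramified extension defined by the residue of $t$. Suppose
that the type $J$ of a minimal facet consists of end nodes. By (B1), $|J|$ is
the degree of $L$, and the vertices of the facet are fixed over $L$. Fix
$j_{0}\in J$ and regard $I\setminus\{j_{0}\}$ as the Dynkin diagram of $G$.
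For $j\in J\setminus\{j_{0}\}$, the vector from the vertex $j_{0}$ to the
vertex $j$ is the fundamental coweight at $j$, and it is defined over $L$.
Thus $G_{\xi}$ has a maximal parabolic $L$-subgroup of type $j$, and the Tits
algebra of the corresponding $8$-dimensional representation splits over $L$.
So at least $|J|-1$ of the classes $A_{i}$ vanish over $L$.

Over $F_{y}$ we have $A_{1}=(y,f)$ and $A_{2}=(x,y)+(1-x,u)$. Hence
$L=F_{y}(\sqrt f,\sqrt x)$ has degree $4$, and all three classes should
vanish over $L$. But $A_{2}=(1-x,u)$ over $L$. This class is nonzero, because
the place $x=1$ splits completely in $\FF(x)(\sqrt f,\sqrt x)$.

Over $F_{x}$ we have $A_{1}=(y(1-y),u)$ and $A_{2}=(x,y)+(1-4y,u)$. Hence
$L=F_{x}(\sqrt y)$, and one of the classes should vanish over $L$. But over
$L$ they are
\[
(1-y,u),\qquad(1-4y,u),\qquad\big((1-y)(1-4y),u\big).
\]
All three are nonzero, because the places $y=1$ and $y=1/4$ are distinct and
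split in $\FF(\sqrt y)$.
\end{proof}

\begin{lemma}\label{branches}
If $\xi$ is a realization of $t$ over $F_{y}$, then $G_{\xi}$ splits over
$K_{y}(\sqrt y)$. If $\xi$ is a realization of $t$ over $F_{x}$, then
$G_{\xi}$ is anisotropic over $K_{x}(\sqrt y)$.
\end{lemma}

\begin{proof}
Let $K$ be $K_{y}$ or $K_{x}$, respectively. By Lemma \ref{central} and (B2),
$G_{\xi}$ contains a subgroup $M$ of type $A_{1}^{4}$ with good reduction.
Over $K$, its simply connected cover is $R_{E/K}\SL_{1}(H)$, where $E$ is the
unramified quartic \'etale algebra defined by the Galois action on the end
nodes and $H$ is an unramified quaternion $E$-algebra.

Let $K=K_{y}$. Then $E=K(\sqrt u,\sqrt x)$ is a field. The representation of
$M$ on $\mathrm{Lie}(G_{\xi})/\mathrm{Lie}(M)$ is a $K$-form of the tensor
product of the four standard representations, whence $\Cor_{E/K}[H]=0$.
Corestriction is injective on the Brauer groups of local fields, so $H$ is
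split. Thus $G_{\xi}$ is isotropic over $K$. Since $t$ vanishes over
$K(\sqrt y)$, the group $G_{\xi}$ splits over that field.

Let $K=K_{x}$. Then $E=L\times L$, where $L=K(\sqrt y)$, and
$H=(H_{1},H_{2})$. The restrictions to $M$ of the three $8$-dimensional
representations have the form $(V\otimes V')\oplus(V''\otimes V''')$, one for
each partition of the four factors into two pairs. Taking the partition into
Galois orbits, we obtain $\Cor_{L/K}[H_{1}]=\Cor_{L/K}[H_{2}]=A_{i}$ for some
$i$. This class is nonzero by \eqref{node}. Thus $H_{1}$ and $H_{2}$ are
division algebras, and $\Mb$ is anisotropic over the residue field of $L$. By
(B3), $G_{\xi}$ is anisotropic over $L$.
\end{proof}

The following result completes the proof of Theorem \ref{main}.

\begin{proposition}\label{counter}
The class $t$ defined by \eqref{ex} has no realization over $F$.
\end{proposition}

\begin{proof}
Suppose that $\xi$ is a realization. Let $R$ be the complete local ring at
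$P$ and let $R'=R[\sqrt y]$. This is a complete regular local ring with
fraction field $F'=F_{P}(\sqrt y)$. By \eqref{node}, $t_{F'}=0$, so that
$G_{\xi}\simeq\Spin(\phi)$ over $F'$ for a $3$-fold Pfister form $\phi$.

Let $\mathfrak q$ be a prime of height one of $R'$. Its residue field is a
local field. Let $i_{\mathfrak q}\in\ZZ/2$ be the invariant of the residue at
$\mathfrak q$ of $e_{3}(\phi)\in H^{3}(F',\ZZ/2)$. Then $i_{\mathfrak q}=0$
if, and only if, $G_{\xi}$ splits over the completion $F'_{\mathfrak q}$. By
Kato's reciprocity law (\cite{Ka}, Proposition 1.7),
\begin{equation}\label{rec}
\sum_{\mathfrak q}i_{\mathfrak q}=0.
\end{equation}
By Lemma \ref{branches}, $i_{(\sqrt y)}=0$ and $i_{(x)}=1$.

Every other $\mathfrak q$ lies above a prime $\mathfrak p\neq(x),(y)$ of $R$,
which is either split or inert in $R'$. If $\mathfrak p$ is split, the two
primes above it contribute equally to \eqref{rec}, because $G_{\xi}$ is
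defined over $F_{P}$. Suppose that $\mathfrak p$ is inert. By \eqref{node},
the residue of $t$ at $\mathfrak p$ is zero. By (B1) and (B2), a minimal
facet for $\xi$ at $\mathfrak p$ is then a vertex, and $\Mb$ is semisimple of
inner type $D_{4}$ or $A_{1}^{4}$ over the local field $\kappa(\mathfrak p)$.
The quadratic extension $\kappa(\mathfrak q)$ splits the Tits algebras of
$\Mb$. It therefore splits $\Mb$, by \eqref{kneser}, which holds over every
nonarchimedean local field. Lifting a split maximal torus, we get
$i_{\mathfrak q}=0$.

Thus the sum \eqref{rec} equals $1$, a contradiction.
\end{proof}

\begin{remark}
It follows that Proposition \ref{conn} fails in type $D_{4}$. The proof of
Lemma \ref{dn} breaks down in Step 2 because $D_{4}$, unlike $D_{2m}$ for
$m\geq3$, has no subsystem of type $D_{3}\times D_{3}$.
\end{remark}

\section{Applications}

A simply connected group of inner type is a product of absolutely almost
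simple ones, and neutrality can be tested factor by factor.

\begin{corollary}
Let $H$ be a connected reductive $F$-group such that $\widetilde H$ is of
inner type and $p$ does not divide the order of its Weyl group.
\begin{enumerate}
\item[(i)] If $\widetilde H$ has no factor of type $D_{4}$, then a class in
$H^{1}_{\ab}(F,H)$ is in the image of $\ab^{1}$ if, and only if, this is so
over every $F_{v}$.
\item[(ii)] If all factors of $\widetilde H$ are of the types listed in
Theorem {\rm\ref{main}(ii)}, then
$\ab^{1}\colon H^{1}(F,H)\to H^{1}_{\ab}(F,H)$ is surjective, and a class
$s\in H^{2}(F,H)$ is neutral if, and only if, $\ab^{2}(s)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), combine Theorem \ref{main}(i) with \cite{GA}, Theorem 1.1 and Remark
4.3. For (ii), combine Theorem \ref{main}(ii) with \cite{GA}, Corollary 4.5.
\end{proof}

For example, every class in $\Br(F)[3]$ is the class of a Tits algebra of a
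group of type ${}^{1}E_{6}$ if $p\geq7$, and every class in $\Br(F)[2]$ is
the class of the Tits algebra of a group of type $E_{7}$ if $p\geq11$.

Finally, let $X$ be a homogeneous space of $\SL_{N}$ over $F$. The quotient
stack $[X/\SL_{N}]$ is a gerbe whose lien is locally represented by the
geometric stabilizer. Since $H^{1}(E,\SL_{N})$ is trivial, this gerbe is
neutral over a field $E\supset F$ if, and only if, $X(E)\neq\emptyset$.
Theorem \ref{main}(i) therefore yields

\begin{corollary}
Assume that the lien of $X$ is that of a split semisimple simply connected
group with no factor of type $D_{4}$, whose Weyl group has order prime to
$p$. If $X(F_{v})\neq\emptyset$ for every $v$, then $X(F)\neq\emptyset$.\qed
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
Take a gerbe representing the class $t\cdot\varepsilon_{G}$, where $t$ is
given by \eqref{ex}. It carries a vector bundle on which the automorphism
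groups act faithfully, obtained by direct image from a finite extension over
which the gerbe is neutral. Add to it the inverse of its determinant, and let
$N$ be the rank of the sum. The space $X$ of unimodular frames of this sum is
a homogeneous space of $\SL_{N}$ whose quotient stack is the given gerbe
(compare \cite{DLA}, Corollaire 3.3). Its geometric stabilizer is
$\Spin_{8}$. It has a point over every $F_{v}$ by Proposition \ref{local},
and no point over $F$ by Proposition \ref{counter}.
\end{proof}

\end{document}
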